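\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\sumstar}{\sideset{}{^{*}}\sum}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
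\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title[Moments of arbitrary order near the central point]{Moments of real Dirichlet $L$-functions of arbitrary order near the central point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the generalized Riemann hypothesis, we prove the asymptotic formula predicted by Conrey, Farmer, Keating, Rubinstein and Snaith for the average of
$L(\frac12,\chi_{8d})^m\prod_{j\le k}|L(\frac12+it_j,\chi_{8d})|^2$ over $d\asymp X$, for $m\le4$, every $k$, and almost all $(t_1,\dots,t_k)\in[0,H]^k$. Here $H$ may be fixed or tend to zero, as long as $H\log X\to\infty$.

As a corollary, we obtain asymptotic formulas of every order, with no exceptional set, when the $t_j$ are averaged over disjoint short intervals.

The main term involves swap terms of arbitrarily high order, but the proof needs only the 1-swap terms. We combine these with a law of large numbers for $|L(\frac12+it,\chi_{8d})|^2$ in the variable $t$.
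\end{abstract}

\maketitle

\section{Introduction and statement of results}

Moments of $L$-functions have been evaluated only when few $L$-values are multiplied together. We study products of arbitrarily many values in the family of real Dirichlet $L$-functions. Fix a smooth function $f\ge0$, $f\not\equiv0$, compactly supported in $(0,\infty)$, with Mellin transform $\tilde f$. We write
\[
\av{G}=\frac{3\zeta(2)}{2\tilde f(1)X}\sumstar_{d\ge1}f\Big(\frac dX\Big)G(d),\qquad L_\alpha=L(\tfrac12+\alpha,\chi_{8d}),\qquad \cL=\log X,
\]
where the star restricts to odd square-free $d$. Thus $\av1\to1$.

Let $\X$ be the random completely multiplicative function whose values at primes are independent, with $\X(2)=0$, and with $\X(p)=0,1,-1$ with probabilities $\frac1{p+1},\frac p{2(p+1)},\frac p{2(p+1)}$ for odd $p$. For a multiset $A=\{\alpha_1,\dots,\alpha_n\}$ and $\ell\ge1$, put
\[
T(A;\ell)=\sum_{\ell_1,\dots,\ell_n\ge1}\frac{\E\,\X(\ell\ell_1\cdots\ell_n)}{\ell_1^{1/2+\alpha_1}\cdots\ell_n^{1/2+\alpha_n}}=Z(A)E(A;\ell),
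\]
where $Z(A)=\prod_{i\le j}\zeta(1+\alpha_i+\alpha_j)$ and
\begin{equation}\label{E}
E(A;\ell)=\prod_p\bigg(\prod_{i\le j}\Big(1-\frac1{p^{1+\alpha_i+\alpha_j}}\Big)\,
\E\Big[\X(p)^{v_p(\ell)}\prod_i\Big(1-\frac{\X(p)}{p^{1/2+\alpha_i}}\Big)^{-1}\Big]\bigg).
\end{equation}
This product is holomorphic for $\re\alpha_i>-1/4$ and is $O(\ell^\epsilon)$ for $\re\alpha_i\ge-1/5$. We omit $\ell$ when $\ell=1$. For $J\subset\{1,\dots,n\}$, let $A^J$ be obtained from $A$ by changing the sign of $\alpha_j$ for $j\in J$, and let
\[
\alpha_J=\sum_{j\in J}\alpha_j,\qquad
\Gamma_J=\prod_{j\in J}\Big(\frac\pi8\Big)^{\alpha_j}\frac{\Gamma(\frac14-\frac{\alpha_j}2)}{\Gamma(\frac14+\frac{\alpha_j}2)},\qquad
\gamma_J=\frac{\tilde f(1-\alpha_J)}{\tilde f(1)}\,\Gamma_J .
\]
The following conjecture from \cite{CFKRS} refines one of Keating and Snaith \cite{KeSn}.

\begin{conjecture}[Conrey, Farmer, Keating, Rubinstein, Snaith]\label{con}
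If $\re\alpha_j\ll1/\cL$ and $\im\alpha_j\ll1$, then for some $c>0$,
\[
\av{L_{\alpha_1}\cdots L_{\alpha_n}}=\cR(A)+O(X^{-c}),\qquad \cR(A)=\sum_{J}X^{-\alpha_J}\gamma_J\,T(A^J).
\]
\end{conjecture}

The poles of the individual terms cancel, so $\cR$ is holomorphic in this range. A term with $|J|=h$ is known as an $h$-swap term. Let $0^m$ denote the multiset of $m$ zeros. At the central point, the conjecture gives
\begin{equation}\label{central}
\av{L_0^m}\sim c_mE(0^m)\cL^{m(m+1)/2},\qquad c_m=\prod_{j=1}^m\frac{j!}{(2j)!}.
\end{equation}

Formula \eqref{central} is known for $m\le3$ by work of Jutila \cite{Jut} and Soundararajan \cite{Sou1}. For $m=4$ it was proved by Shen \cite{She} under the generalized Riemann hypothesis (GRH), and by Shen and Stucky \cite{ShSt} unconditionally. For higher moments, GRH gives upper bounds of the right order, by the method of Soundararajan \cite{Sou2} and Harper \cite{Har1}; the shifted version is due to Gao and Zhao \cite{GaZh} and to Munsch and Toma \cite{MuTo}. Over $\mathbb F_q(T)$, the analogue of \eqref{central} is known when $q$ is large in terms of $m$ \cite{BDPW,MPPR}.

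Under the generalized Lindel\"of hypothesis, Conrey and Rodgers \cite{CoRo} and \v Cech \cite{Cec} found the 0- and 1-swap terms for any number of factors. To do so they either truncate the product or move it to the right of the critical line. Their range ends where the 2-swap terms begin, and on the critical line this corresponds to four factors. We know of no asymptotic formula in the literature for $\av{L_{\alpha_1}\cdots L_{\alpha_n}}$ with $n\ge5$ and all factors on the critical line, even under GRH.

\smallskip

We obtain such formulas for every $n$. Fix integers $0\le m\le4$ and $k\ge1$. For $t=(t_1,\dots,t_k)$, let $A_t=0^m\cup\{\pm it_1,\dots,\pm it_k\}$ and
\[
\cM(t)=\Big\langle L(\tfrac12,\chi_{8d})^m\prod_{j=1}^k|L(\tfrac12+it_j,\chi_{8d})|^2\Big\rangle .
\]
The leading part of $\cR(A_t)$ turns out to be
\begin{multline*}
\cP(t)=c_mE(A_t)\,\cL^{k+m(m+1)/2}\prod_{j}|\zeta(1+2it_j)|^2|\zeta(1+it_j)|^{2m}\\
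\times\prod_{j<l}|\zeta(1+it_j+it_l)\,\zeta(1+it_j-it_l)|^2 .
\end{multline*}
Every Euler factor of $E(A_t)$ is positive, so $E(A_t)\asymp1$ for bounded $t$.

\begin{theorem}\label{main}
Assume GRH. Let $0\le m\le 4$ and $k\ge1$, and let $H=H(X)$ be bounded, with $H\log X\to\infty$. Then
\[
\lim_{X\to\infty}\frac1{H^k}\int_{[0,H]^k}\left|\frac{\cM(t)}{\cP(t)}-1\right|dt=0 .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The zeros near the central point have mean spacing $\asymp1/\log X$. So all $m+2k$ points may lie within any unbounded number of mean spacings of $1/2$.
\item The theorem falls short of Conjecture \ref{con}. It is conditional, it gives only the leading term, and it allows an exceptional set of shifts. In particular, it gives neither \eqref{central} for $m\ge5$ nor a power saving for $m=4$.
\end{enumerate}
\end{remark}

The first corollary compares the theorem with the conjecture.

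\begin{corollary}\label{cor1}
Under the hypotheses of Theorem \ref{main}, there are sets $\mathcal E_X\subset[0,H]^k$ of measure $o(H^k)$ such that $\cM(t)\sim\cR(A_t)$ uniformly for $t\in[0,H]^k\setminus\mathcal E_X$.
\end{corollary}

As its proof shows, the leading term is formed from all $J$ that do not split a pair $\pm it_j$. These include swap terms of order up to $m+2k$.

The exceptional set disappears after a short average.

\begin{corollary}\label{cor2}
Under the hypotheses of Theorem \ref{main}, let $I_1,\dots,I_k\subset(0,1]$ be fixed disjoint closed intervals of positive length. Then
\[
\Big\langle L_0^m\prod_{j=1}^k\int_{HI_j}|L_{i\tau}|^2\,d\tau\Big\rangle\sim\int_{HI_1\times\dots\times HI_k}\cR(A_t)\,dt .
\]
If $H\to0$, both sides are asymptotic to
\[
\frac{c_mE(0^{m+2k})\,\cL^{k+m(m+1)/2}}{4^kH^{k(2k+2m-1)}}\int_{I_1\times\dots\times I_k}\frac{dx}{\prod_jx_j^{2m+2}\prod_{j<l}(x_j^2-x_l^2)^2}.
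\]
\end{corollary}

We now outline the proof. We replace the factors $|L_{it_j}|^2$, one at a time, by very short Dirichlet polynomials. Let $S(t_j)$ be the difference and $G$ the product of the other factors. We must show that $\av{G\,S(t_j)}$ is small for most $t_j$. Under GRH, $|G|$ is bounded pointwise by a short polynomial of the right average size (Section \ref{sec:maj}). After the Cauchy--Schwarz inequality, it remains to estimate twisted averages of $S(t)S(t')$. These contain four $L$-values, however large $k$ is. After a slight shortening (Section \ref{sec:short}), they are within reach of \v Cech's theorem (Section \ref{sec:cov}).

A plain second moment estimate does not suffice. The exponent $2$ in $|L_{it}|^2$ is critical in the sense of multiplicative chaos (see \cite{FyKe,SaWe}), and the resulting bound saves nothing. In Section \ref{sec:lln} we gain by inserting cutoffs which find a range of primes where the Euler product is smaller than usual.

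Several ideas come from earlier work. The majorants are a pointwise form of the method of \cite{Sou2,Har1}, with truncated exponentials as in Radziwi\l\l\ and Soundararajan \cite{RaSo}. Shortening by means of shifted moment bounds is due to Soundararajan and Young \cite{SoYo}. Second moments with cutoffs are standard in multiplicative chaos \cite{Ber}; for critical random Euler products see Harper \cite{Har2}, Gorodetsky and Wong \cite{GoWo}, and Harper, Soundararajan and Xu \cite{HSX}. Asking for almost all shifts has a parallel in the study of divisor correlations \cite{MRT}.

\section{Preliminaries}

From now on GRH is assumed, $X$ is large, and $d/X$ lies in the support of $f$. For $\delta>0$, put
\begin{gather*}
\cT_\delta=\{t\in[\delta H,H]^k:\ |t_j-t_l|\ge\delta H\text{ for }j\ne l\},\\
\cN=\cL^{k+m(m+1)/2}H^{-2k(k+m)}.
\end{gather*}
Unless we say otherwise, implied constants may depend on $m,k,f,\delta$, the bound for $H$, and fixed test functions. They never depend on $X$ or $t$.

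\subsection{Dirichlet polynomials and sums over primes}
By a \emph{polynomial} we mean a finite sum $Q(\chi)=\sum_\ell q_\ell\chi(\ell)$, viewed as a function of a completely multiplicative $\chi$ with values in $\{0,\pm1\}$. Inside $\av{\cdot}$ it is evaluated at $\chi_{8d}$, and inside $\E$ at $\X$. We extend $T(A;\ell)$ and $E(A;\ell)$ linearly to $T(A;Q)$ and $E(A;Q)$.

We call $Q$ \emph{$\theta$-short} if it is supported on $\ell\le X^\theta$ and $\sum|q_\ell|\le X^\theta$. The standard estimate $\av{\chi(\ell)}=\E\,\X(\ell)+O(X^{-1/2+\epsilon}\ell^{1/4+\epsilon})$ (see \cite[Section 2]{GaZh}) gives
\begin{equation}\label{orth}
\av Q=\E\,Q+O(X^{-1/3})\qquad\text{if $Q$ is $\tfrac1{10}$-short.}
\end{equation}

For a bounded function $b$ on prime powers, put
\[
e_b(\chi)=\exp\bigg(\re\sum_{p\le X}\Big(\frac{b(p)\chi(p)}{\sqrt p}+\frac{b(p^2)\chi(p)^2}{2p}\Big)\bigg).
\]
Let $w_y(n)=n^{-1/\log y}\max(0,1-\log n/\log y)$. Soundararajan's inequality \cite{Sou2}, in the form \cite[Proposition 2.3]{Mun}, gives a constant $c_0$ such that
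\begin{equation}\label{sound}
|L_{i\tau}|\le e^{c_0\cL/\log y}\,e_{bw_y}(\chi_{8d}),\qquad b(n)=n^{-i\tau},
\end{equation}
for all $2\le y\le X$ and $|\tau|\le X$.

Write $\lambda(x)=\min(\cL,1/|x|)$. For real $x\ll1$ and $2\le y\le y'$, the prime number theorem gives
\begin{equation}\label{primes}
\sum_{p\le X}\frac{\cos(x\log p)}p=\log\lambda(x)+O(1),\qquad
\sum_{y<p\le y'}\frac{\cos(x\log p)}p\ll\frac1{|x|\log y}.
\end{equation}

\subsection{Random Euler products}
Let $F_\alpha=\prod_{p\le X}(1-\X(p)p^{-1/2-\alpha})^{-1}$. If $\re\alpha\ll1/\cL$, then $|F_\alpha|\asymp e_b(\X)$ with $b(n)=n^{-\alpha}$. An \emph{Euler weight} is a product over $p\le X$ of positive functions of $\X(p)$, the $p$th factor being $\exp(O(p^{-1/2}))$.

A \emph{$B$-tilt} is a probability law under which the $\X(p)\in\{0,\pm1\}$, $p\le X$, are independent, have mean at most $B/\sqrt p$ in absolute value, and vanish with probability at most $B/p$. For a function $\Xi$ of these variables, let $\|\Xi\|_{q,B}$ be the supremum of its $L^q$ norms over all $B$-tilts. We call $\Xi$ \emph{tame} if $\|\Xi\|_{q,B}\ll_{q,B}1$ for all $q,B\ge1$. Sums and products of tame variables are tame.

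\begin{lemma}\label{model}
\begin{enumerate}
\item[(i)] If $\Phi$ is an Euler weight, then $\Phi\,d\mathbb P/\E\Phi$ is a $B$-tilt with $B\ll1$. In particular $\E[|\Xi|\Phi]\le\|\Xi\|_{1,B}\,\E\Phi$.
\item[(ii)] If $b\ll1$, then
\[
\|e_b\|_{q,B}\le\exp\bigg(O_{q,B}\Big(1+\sum_{p\le X}\frac{|b(p)|+|b(p^2)|}p\Big)\bigg).
\]
In particular $\|F_{i\tau+z/\cL}/F_{i\tau}\|_{q,B}\le(2+|z|)^{O_{q,B}(1)}$ for $\tau\in\R$ and $\re z\ll1$.
\item[(iii)] For real $\tau_1,\dots,\tau_n\ll1$,
\[
\E\prod_j|F_{i\tau_j}|\asymp\prod_{j,l=1}^n\big(\lambda(\tau_j-\tau_l)\lambda(\tau_j+\tau_l)\big)^{1/4}\prod_{j=1}^n\lambda(2\tau_j)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\X(p)$ is symmetric and the weight multiplies its three probabilities by $\exp(O(p^{-1/2}))$. For (ii), let $x_p$ be the $p$th term of $\log e_b$. Under a tilt, $e^{qx_p}=1+qx_p+O(x_p^2)$ has mean $1+O((|b(p)|+|b(p^2)|)/p+p^{-3/2})$. In the special case, $b(p),b(p^2)\ll\min(1,|z|\log p/\cL)$. In (iii), the factor at $p$ is
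\[
1+\frac1{2p}\Big(\sum_j\cos(\tau_j\log p)\Big)^2+\frac1{2p}\sum_j\cos(2\tau_j\log p)+O(p^{-3/2}),
\]
and we apply \eqref{primes}.
\end{proof}

Put $\Phi_t=F_0^m\prod_j|F_{it_j}|^2$. Since $|\zeta(1+ix)|\asymp1/|x|$ for $x\ll1$, part (iii) gives
\begin{equation}\label{size}
\E\Phi_t\ll\cP(t)\quad(t\in[0,H]^k),\qquad\E\Phi_t\asymp\cP(t)\asymp\cN\quad(t\in\cT_\delta).
\end{equation}
The first constant does not involve $\delta$.

\begin{lemma}\label{TQ}
Let $\alpha_j=i\tau_j+z_j/\cL$ with real $\tau_j\ll1$ and $\re z_j\ll1$, and let $K=2+\max|z_j|$. Suppose that $|\alpha_i+\alpha_j|\ge1/\cL$ for all $i\le j$. Then for every $1$-short $Q$,
\[
T(A;Q)\ll K^{O(1)}\,\E\Big[|Q|\prod_j|F_{i\tau_j}|\Big].
\]
\end{lemma}

\begin{proof}
Let $\zeta_X$ be the Euler product of $\zeta$ over $p\le X$. Splitting \eqref{E} at $X$, we find
\[
T(A;Q)\ll\Big|\E\Big[Q\prod_jF_{\alpha_j}\Big]\Big|\prod_{i\le j}\Big|\frac{\zeta}{\zeta_X}(1+\alpha_i+\alpha_j)\Big|.
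\]
If $K\le\cL$, each quotient is $O(1)$ by \eqref{primes}. Otherwise it is trivially $\ll(K\cL)^{O(1)}\ll K^{O(1)}$. Now use Lemma \ref{model}(i) and (ii).
\end{proof}

\subsection{The 1-swap terms}
We use the following part of \cite[Theorem 1.2]{Cec}; the region below is the one called $R$ in Section 4 of that paper. Its hypothesis follows from GRH.

\begin{theorem}[\v Cech]\label{cech}
Assume the generalized Lindel\"of hypothesis. For every $n$, the series $\sum_d^*L_{\alpha_1}\cdots L_{\alpha_n}d^{-w}$ continues meromorphically to the region
\[
\re\alpha_j>0,\qquad\re w>1/2,\qquad\re(2\alpha_j+w)>1\qquad(1\le j\le n).
\]
Its only poles there are at $w=1-\alpha_J$, with residues $\frac2{3\zeta(2)}\Gamma_JT(A^J)$. Away from the poles, it is polynomially bounded in all variables in vertical strips.
\end{theorem}

A twisted version follows by adding one more variable. Put
\[
\cR_1(A;\ell)=\sum_{|J|\le1}X^{-\alpha_J}\gamma_JT(A^J;\ell),
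\]
and extend it linearly to polynomials. In the region $0<\re\alpha_j<1/4$, this function is symmetric and has at most simple poles along $\alpha_i=\alpha_j$. It is therefore holomorphic there.

\begin{lemma}\label{twist}
Fix $\epsilon>0$ and $\sigma_1,\dots,\sigma_n\in[\frac18,\frac15]$. There is $C$ such that for $\re\alpha_j=\sigma_j$ and all $\ell\ge1$,
\[
\av{\chi(\ell)L_{\alpha_1}\cdots L_{\alpha_n}}=\cR_1(A;\ell)+O\Big(X^{-1/4+\epsilon}\ell^C\prod_j(1+|\alpha_j|)^C\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\epsilon$ is small and, by continuity, that the $\alpha_j$ are distinct. Apply Theorem \ref{cech} to $A\cup\{s-\frac12\}$ with $\re s=2$. Use Mellin inversion for $f$ and move the contour to $\re w=3/4+\epsilon$. We cross only the poles $w=1$ and $w=1-\alpha_j$, so
\[
\av{L(s,\chi_{8d})L_{\alpha_1}\cdots L_{\alpha_n}}=\sum_{\ell\ge1}\frac{\cR_1(A;\ell)}{\ell^s}+O\Big(X^{-1/4+\epsilon}|s|^{C'}\prod_j(1+|\alpha_j|)^{C'}\Big).
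\]
Take $\psi\in C_c^\infty(-\frac12,\frac12)$ with $\psi(0)=1$. The Mellin transform of $x\mapsto\psi(x-\ell)$ is $\ll_h\ell^{h+1}|s|^{-h}$ on $\re s=2$, for every $h$. Integrating against it picks out the $\ell$th coefficient on both sides.
\end{proof}

\section{Short majorants}\label{sec:maj}

\begin{proposition}\label{maj}
Let $\theta>0$ and $b\ll1$. There are nonnegative $\theta$-short polynomials $M^+$ and $M^-$ with the following properties.
\begin{enumerate}
\item[(i)] For every $\chi$ there is $y\in[2,X]$ such that, for both signs,
\[
e^{c_0\cL/\log y}\,e_{bw_y}(\chi)^{\pm1}\le M^\pm(\chi).
\]
In particular $M^+M^-\ge1$.
\item[(ii)] The variables $M^\pm(\X)\,e_b(\X)^{\mp1}$ are tame, with constants that depend on $b$ only through its bound.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y_h=X^{2^{-h}}$, and let $h_1$ be the largest integer with $y_{h_1}\ge2$. Choose $\theta'>0$ small and then $h_0$ large, in terms of $\theta$ and the bound for $b$. For $h_0\le h\le i\le h_1$, let $P_{h,i}$ be the part of $\frac12\log e_{bw_{y_h}}$ that comes from the primes $y_{i+1}<p\le y_i$. It is a real polynomial, and
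\[
e_{bw_{y_h}}=\prod_{i=h}^{h_1}e^{2P_{h,i}}.
\]
Let $\exp_u(x)=\sum_{j\le u}x^j/j!$. Since $\sum_{j>u}|x|^j/j!\le e^{e|x|-u}$, we have
\begin{equation}\label{taylor}
|e^{-x}\exp_u(x)-1|\le e^{4|x|-u}.
\end{equation}
With $u_i=\lceil2^{3i/4}\rceil$ and $v_i=\lceil\theta'2^i\rceil$, define
\[
D_h^\pm=\prod_{i=h}^{h_1}\exp_{u_i}(\pm P_{h,i}),\qquad Y_h=\sum_{i=h}^{h_1}\Big(\frac{8P_{h,i}}{u_i}\Big)^{2v_i},\qquad Y_{h_0-1}=1,
\]
\[
M^\pm=4\sum_{h=h_0}^{h_1}e^{c_02^h}\,Y_{h-1}\,(D_h^\pm)^2 .
\]

We first prove (i). We have $Y_{h_1}\le1$, because $P_{h_1,h_1}\ll1$ and $u_{h_1}\to\infty$. Given $\chi$, let $h\ge h_0$ be minimal with $Y_h(\chi)\le1$. Then $Y_{h-1}(\chi)\ge1$, and $|P_{h,i}(\chi)|\le u_i/8$ for all $i\ge h$. By \eqref{taylor}, $D_h^\pm\ge\frac12\prod_ie^{\pm P_{h,i}}$ at $\chi$. This gives (i) with $y=y_h$.

Next we check that $M^\pm$ is short. For a constant $C_1$, the length of $P_{h,i}$ is at most $y_i^{C_1}$, and the absolute values of the coefficients of $8P_{h,i}$ have sum at most $y_i^{C_1}-1$. Since $\sum_{i\ge h_0}u_i2^{-i}$ is small, $D_h^\pm$ is $\theta/8$-short. Also $y_i^{2C_1v_i}\le X^{4C_1\theta'}$, and $\sum_ie^{c_02^{i+1}}u_i^{-2v_i}\ll1$. Hence $e^{c_02^h}Y_{h-1}$ is $\theta/4$-short. There are $O(\log\cL)$ values of $h$, so $M^\pm$ is $\theta$-short.

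Finally we prove (ii). Under a $B$-tilt, $P_{h,i}$ is a sum of independent terms of size $O(p^{-1/2})$ and mean $O(1/p)$, and $\sum_{y_{i+1}<p\le y_i}1/p\ll1$. By Hoeffding's inequality, it has bounded exponential moments of each fixed order, and $\|P_{h,i}\|_{q,B}\ll_B\sqrt q$ uniformly in $q$. As $v_i/u_i^2\ll2^{-i/2}$, we get for $h>h_0$
\[
\|Y_{h-1}\|_{q,B}\le\sum_{i\ge h-1}\big(C_Bq\,2^{-i/2}\big)^{v_i}\ll_{q,B}e^{-(c_0+1)2^h}.
\]
By \eqref{taylor},
\[
(D_h^\pm)^2e_b^{\mp1}\le e_{\pm b(w_{y_h}-1)}\prod_{i\ge h}\big(1+e^{4|P_{h,i}|-u_i}\big)^2 .
\]
The factors of the last product are independent and have $q$th moment $1+O_{q,B}(e^{-u_i})$, so the product is tame. Since $w_y(n)-1\ll\min(1,\log n/\log y)$, Lemma \ref{model}(ii) bounds the norms of the first factor by $2^{O_{q,B}(h)}$. H\"older's inequality and summation over $h$ give (ii).
\end{proof}

Let $G$ be a function of $d$ and $\Phi$ an Euler weight. We write $G\prec\Phi$ if, for every fixed $\theta>0$ and all large $X$, there is a nonnegative $\theta$-short polynomial $M$ such that $|G(d)|\le M(\chi_{8d})$ and $M(\X)/\Phi$ is tame. We call $M$ a \emph{majorant} of $G$. These relations can be multiplied. By \eqref{sound} and Proposition \ref{maj}, we have $L_{i\tau}\prec|F_{i\tau}|$ uniformly for $|\tau|\le X$. With \eqref{orth} and Lemma \ref{model}(i), this recovers the known bound
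\begin{equation}\label{upper}
\Big\langle\prod_j|L_{i\tau_j}|\Big\rangle\ll\E\prod_j|F_{i\tau_j}|\qquad(|\tau_j|\le X).
\end{equation}

\section{Shortening the approximate functional equation}\label{sec:short}

The \emph{blocks} attached to $t$ are the multisets $\{t_j,-t_j\}$ and, if $m\ge1$, the multiset $0^m$. For a block $\cB=\{\tau_1,\dots,\tau_n\}$, put $L_\cB(z)=\prod_jL_{i\tau_j+z/\cL}$. Then $\cM(t)=\av{\prod_\cB L_\cB(0)}$.

For $V\in C_c^\infty(\R)$, let $\hat V(z)=\int V(x)e^{zx}dx$ and
\[
S_V(\cB)=\frac1{2\pi i}\int_{(c)}\hat V(z)L_\cB(z)\,dz
=\sum_{\ell_1,\dots,\ell_n}\frac{\chi(\ell_1\cdots\ell_n)}{\prod_j\ell_j^{1/2+i\tau_j}}V\Big(\frac{\log(\ell_1\cdots\ell_n)}{\cL}\Big),
\]
where $c$ is any real number. We abbreviate $S_V(\{\tau,-\tau\})$ to $S_V(\tau)$.

We claim that
\begin{equation}\label{Sdom}
S_V(\cB)\prec\prod_{\tau\in\cB}|F_{i\tau}|.
\end{equation}
To see this, take $c=0$ and integrate the majorants of $L_\cB(iv)$ against $|\hat V(iv)|$ over $|v|\le X$. The result is tame relative to $\prod|F_{i\tau}|$, by Lemma \ref{model}(ii) and the rapid decay of $\hat V$. By the convexity bound, the range $|v|>X$ contributes at most $1/X$. We add this constant to the majorant, which is allowed because $\|1/F_{i\tau}\|_{q,B}\le\cL^{O(1)}$.

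Fix an even $\rho\in C_c^\infty(-1,1)$ with $\rho\ge0$ and $\int\rho=1$. For $0<\eta<1/20$, define $V_{n,\eta}$ by
\[
\hat V_{n,\eta}(z)=2\,\frac{e^{(n/2-2\eta)z}-e^{2\eta z}}z\,\hat\rho(\eta z).
\]
It is supported in $[\eta,n/2-\eta]$ and has integral $n-8\eta$.

\begin{proposition}\label{shorten}
For $t\in\cT_\delta$ and fixed $\eta$,
\[
\cM(t)=\Big\langle\prod_\cB S_{V_{|\cB|,\eta}}(\cB)\Big\rangle+O\big((\eta^{1/2}+o(1))\cN\big),
\]
with an implied constant independent of $\eta$. This holds also for $k=0$.
\end{proposition}

\begin{proof}
For a block $\cB$ of size $n$, let
\[
\omega(z)=\Big(\frac{8d}{\pi X}\Big)^{nz/2\cL}\prod_{\tau\in\cB}\frac{\Gamma(\frac14+\frac{i\tau}2+\frac z{2\cL})}{\Gamma(\frac14+\frac{i\tau}2)}.
\]
Since $\cB=-\cB$, the functional equation shows that $e^{nz/2}\omega(z)L_\cB(z)$ is entire and even. Hence
\[
L_\cB(0)=\frac2{2\pi i}\int_{(1)}\big(e^{nz/2}\omega(z)-e^{-2\eta z}\big)L_\cB(z)\hat\rho(\eta z)\frac{dz}z,
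\]
where the term $e^{-2\eta z}$ contributes nothing, as one sees by moving the contour to the right. After we subtract $S_{V_{n,\eta}}(\cB)$, the bracket becomes
\[
e^{nz/2}\big(\omega(z)-e^{-2\eta z}\big)+e^{2\eta z}-e^{-2\eta z}.
\]
This vanishes at $0$ and is $O(\eta|z|)$ on $\re z=0$, because $\omega(iv)-1\ll|v|/\cL$. Therefore
\begin{equation}\label{edge}
L_\cB(0)-S_{V_{n,\eta}}(\cB)\ll\int_\R\eta\,|\hat\rho(i\eta v)|\,|L_\cB(iv)|\,dv .
\end{equation}

Now take a real number $v_\cB$ for each block. If all $|v_\cB|\le\delta H\cL/4$, then \eqref{upper} and Lemma \ref{model}(iii) give
\begin{equation}\label{decay}
\Big\langle\prod_\cB|L_\cB(iv_\cB)|\Big\rangle\ll\cN\prod_\cB(1+|v_\cB|)^{-1/2}.
\end{equation}
Indeed, the nonzero sums and differences of heights keep their order of magnitude, and differences within a block do not change. The sums within $\cB$ that were zero become $2v_\cB/\cL$. They carry the total exponent $1/2$ for a pair, and $m^2/4+m/2\ge3/4$ for $0^m$.

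For arbitrary $v_\cB$, the left side of \eqref{decay} is $\ll\cN\prod(2+|v_\cB|)^{O(1)}$. This follows from \eqref{upper} and Lemma \ref{model}, or from the convexity bound if some $|v_\cB|>X$.

Write each $S_{V_{|\cB|,\eta}}(\cB)$ as $L_\cB(0)$ plus an error bounded by \eqref{edge}, and expand the product. Consider a term with at least one error. The range of \eqref{decay} contributes $O(\eta^{1/2}\cN)$ to it. The remaining range contributes $o(\cN)$, since $H\cL\to\infty$.
\end{proof}

\section{The covariance of two shifted squares}\label{sec:cov}

In this section and the next, $V\in C_c^\infty(0,1)$ is a fixed real function with $\int V=0$, and $S(\tau)=S_V(\tau)$. This is a real polynomial.

\begin{proposition}\label{cov}
There is $\theta=\theta(V)\in(0,\frac1{10})$ such that, for every $\theta$-short $Q$ and all $1/\cL\le\tau,\tau'\ll1$,
\[
\av{Q\,S(\tau)S(\tau')}\ll\frac1a\,\E\big[|Q|\,|F_{i\tau}F_{i\tau'}|^2\big]+X^{-\theta},
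\]
where $a=\min(1+|\tau-\tau'|\cL,\ \tau\cL,\ \tau'\cL)$.
\end{proposition}

\begin{proof}
Suppose that $V$ is supported in $[\eta,1-\eta]$, and let
\[
A=\{\pm i\tau+z/\cL,\ \pm i\tau'+z'/\cL\}.
\]
Write $S(\tau)$ and $S(\tau')$ as integrals over $\re z=\cL/8$ and $\re z'=(\frac18+\frac\eta{20})\cL$. Lemma \ref{twist} gives
\[
\av{QS(\tau)S(\tau')}=\frac1{(2\pi i)^2}\iint\hat V(z)\hat V(z')\cR_1(A;Q)\,dz\,dz'+O\big(X^{-\eta/5+\epsilon+(C+1)\theta}\big).
\]
We take $\epsilon=\eta/10$ and then $\theta$ small, so that the error is $O(X^{-\theta})$. Since $\cR_1$ is holomorphic, we may move the contours to $\re z=1$ and $\re z'=2$. On these lines each of the five multisets $A^J$ with $|J|\le1$ satisfies the hypothesis of Lemma \ref{TQ}. We treat them separately, and write $K=2+|z|+|z'|$.

Since $|J|\le1$, at least one of the two pairs in $A$ is unchanged in $A^J$. Say it is the pair with the variable $z$; the other case is the same. Then $X^{-\alpha_J}\gamma_J$ does not depend on $z$, and it is $\ll K^{O(1)}$.

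One factor of $Z(A^J)$ is $\zeta(1+2z/\cL)$. Let $Z^*(z,z')$ be the product of the other factors that depend on $z$. Each has the form $\zeta(1+s)$, where
\[
s=\pm2i\tau+2z/\cL\qquad\text{or}\qquad s=\pm i\tau\pm i\tau'+(z\pm z')/\cL .
\]
If $s_0$ is the value of $s$ at $(z,z')=(1,2)$, then $\zeta(1+s_0)\ll1/|s_0|\ll\cL/a$. Also $1/\zeta(1+s)-1/\zeta(1+s_0)\ll K^2/\cL$. Hence
\[
\frac{Z^*(1,2)}{Z^*(z,z')}=1+O\Big(\frac{K^{O(1)}}a\Big).
\]
We multiply $T(A^J;Q)$ by this quotient. By Lemma \ref{TQ} and the rapid decay of $\hat V$, this changes the double integral by $O(a^{-1}\E[|Q||F_{i\tau}F_{i\tau'}|^2])$.

The new integrand depends on $z$ only through
\[
\hat V(z)\,\zeta(1+2z/\cL)\,E(A^J;Q).
\]
This is holomorphic for $\re z>-\cL/4$, because $\hat V(0)=0$. We move the contour to $\re z=-\cL/5$. There $\hat V(z)\ll_hX^{-\eta/5}|z|^{-h}$ for every $h$, and $E(A^J;Q)\ll X^{2\theta}$. The zeta factors are $\ll(K\cL)^{O(1)}$. So the new double integral is $O(X^{-\theta})$ if $\theta$ is small.
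\end{proof}

\section{Averaging over one shift}\label{sec:lln}

Fix $t_2,\dots,t_k$, and put
\[
\cI=\{\tau:(\tau,t_2,\dots,t_k)\in\cT_\delta\},\qquad\Phi=F_0^m\prod_{j\ge2}|F_{it_j}|^2 .
\]
The following proposition is the main step of the proof.

\begin{proposition}\label{lln}
Suppose that $G\prec\Phi$ and that $G$ does not depend on $\tau$. Then
\[
\int_\cI|\av{G\,S(\tau)}|\,d\tau=o(H\cN).
\]
This is uniform in $t_2,\dots,t_k$, and depends on $G$ only through the constants in $G\prec\Phi$.
\end{proposition}

For $\tau\in\cI$, let $\E_\tau$ denote expectation under the tilt given by $\Phi|F_{i\tau}|^2$. By \eqref{size}, this weight has total mass $\asymp\cN$. For a fixed large integer $r$, put
\[
R=r^6e^r,\qquad y^-=X^{1/R},\qquad y^+=X^{1/r^6},\qquad\sigma=\sqrt{r/2},
\]
\[
W_r(\tau)=\frac1\sigma\bigg(\sum_{y^-<p\le y^+}\frac{\chi(p)\cos(\tau\log p)}{\sqrt p}-r\bigg).
\]
Then $\sum_{y^-<p\le y^+}1/p=r+o(1)$. Since $H\cL\to\infty$, \eqref{primes} shows that
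\begin{equation}\label{osc}
\sum_{y<p\le y'}\frac{\cos(x\log p)}p=o(1)\qquad(y\ge y^-,\ x\in\{\tau,\,2\tau,\,\tau\pm t_j\}).
\end{equation}
Let $\xi$ be a standard Gaussian variable. We need two lemmas.

\begin{lemma}\label{clt}
For fixed $r$ and a fixed continuous function $g$ of at most exponential growth, $\E_\tau g(W_r(\tau))\to\E g(\xi)$, uniformly for $\tau\in\cI$.
\end{lemma}

\begin{proof}
Under $\E_\tau$ the $\X(p)$ are independent, with $\E_\tau\X(p)^2=1+O(1/p)$ and
\[
\E_\tau\X(p)=\frac1{\sqrt p}\Big(2\cos(\tau\log p)+m+2\sum_{j\ge2}\cos(t_j\log p)\Big)+O\Big(\frac1p\Big).
\]
By \eqref{osc}, the sum over primes in $W_r(\tau)$ has mean $r+o(1)$ and variance $r/2+o(1)$. Since $\sum_{p>y^-}p^{-3/2}=o(1)$, we get $\E_\tau e^{sW_r(\tau)}\to e^{s^2/2}$ for every fixed real $s$. The lemma follows.
\end{proof}

\begin{lemma}\label{cutoff}
For large $r$ there is $g_r\in\R[x]$, of degree less than $r^5$, such that
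\[
\E\,(1-g_r(\xi))^4\le0.99,\qquad\E\big[g_r(\xi)^4e^{4\sigma\xi}\big]\ll e^{-4\sigma}.
\]
\end{lemma}

\begin{proof}
Let $\varphi(x)=\kappa\int_{x+2}^\infty(\sin u/u)^{2r^2}du$, where $\kappa\asymp r$ is chosen so that $\varphi(-\infty)=1$. Then $0\le\varphi\le1$, and $\varphi\ge1/2$ on $(-\infty,-2]$. On $[-1,\infty)$ we have $\varphi\le e^{-cr^2}$ for an absolute $c\in(0,1)$. Since $\mathbb P(\xi\le-2)>0.022$, we have $\E(1-\varphi(\xi))^4<0.98$.

The function $(\sin u/u)^{2r^2}$ is the Fourier transform of a probability measure on $[-2r^2,2r^2]$. Hence $|\varphi^{(D)}|\le(2r^2)^D$ for $D\ge1$. Take $D=r^5$, and let $g_r$ be the Taylor polynomial of $\varphi$ at $0$ of degree $D-1$. Using $\|\xi\|_q\le\sqrt q$, we get
\[
\|g_r(\xi)-\varphi(\xi)\|_8\le\frac{(2r^2\sqrt{8D})^D}{D!}\le\Big(\frac{16}{\sqrt r}\Big)^D\le e^{-r^2}.
\]
This gives the first claim. For the second, $\|e^{\sigma\xi}\|_8=e^{2r}$, so
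\[
\|g_r(\xi)e^{\sigma\xi}\|_4\le e^{-\sigma}+2e^{2r-cr^2}\ll e^{-\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{lln}]
Let $\theta$ be as in Proposition \ref{cov}. All majorants below are taken $\theta/4$-short. Fix an integer $N\ge1$. We will choose large integers $r_1,\dots,r_N$ one after another, independently of $X$, with $r_1\ge20/\theta$ and $r_{i+1}\ge r_i^6e^{r_i}$. Then the $W_{r_i}$ involve disjoint sets of primes. Put
\[
Q_i(\tau)=\prod_{j<i}\big(1-g_{r_j}(W_{r_j}(\tau))\big),\qquad U_i(\tau)=Q_i(\tau)\,g_{r_i}(W_{r_i}(\tau)).
\]
Since $g_r(W_r(\tau))$ is $2/r$-short, these polynomials are $\theta/4$-short. They satisfy
\begin{equation}\label{partition}
1=U_1(\tau)+\dots+U_N(\tau)+Q_{N+1}(\tau).
\end{equation}
The errors in \eqref{orth} and Proposition \ref{cov} are negative powers of $X$, and we omit them below.

\smallskip
\emph{The last term.} By \eqref{Sdom}, $GS(\tau)\prec\Phi|F_{i\tau}|^2$. Let $M_\tau$ be a majorant. By the Cauchy--Schwarz inequality, \eqref{orth} and tameness,
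\[
|\av{GS(\tau)Q_{N+1}(\tau)}|\le\av{M_\tau}^{1/2}\av{M_\tau Q_{N+1}(\tau)^2}^{1/2}\ll\cN\,\big(\E_\tau Q_{N+1}(\tau)^4\big)^{1/4}.
\]
The factors of $Q_{N+1}(\tau)$ are independent. So Lemmas \ref{clt} and \ref{cutoff} give, for large $X$,
\begin{equation}\label{last}
\int_\cI|\av{GS(\tau)Q_{N+1}(\tau)}|\,d\tau\ll0.99^{N/4}H\cN,
\end{equation}
with a constant independent of $N$ and of the $r_i$.

\smallskip
\emph{The $i$th term.} Write $r=r_i$ and $U=U_i$. In this step, implied constants may depend on $r_1,\dots,r_{i-1}$ but not on $r$, and $X$ is large in terms of $r$.

Split $\cI$ into $O(H\cL/R)$ sets $\cJ$, each contained in an interval of length $R/\cL=1/\log y^-$. Fix one of them, and a point $\tau_0\in\cJ$. Let $\Psi_\tau$ be the part of the product $|F_{i\tau}|^2$ over $p\le y^-$. Proposition \ref{maj} gives $M^\pm$ with $M^+M^-\ge1$, such that $M^\pm\Psi_{\tau_0}^{\mp1}$ are tame, uniformly in $r$. Let $M$ be a majorant of $G$. For a suitable $\epsilon(\tau)$ of modulus $1$,
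\begin{equation}\label{cs}
\begin{aligned}
\int_\cJ|\av{GU(\tau)S(\tau)}|\,d\tau
&\le\Big\langle M\,\Big|\int_\cJ\epsilon(\tau)U(\tau)S(\tau)\,d\tau\Big|\Big\rangle\\
&\le\av{MM^+}^{1/2}\Sigma^{1/2},
\end{aligned}
\end{equation}
where
\[
\Sigma=\int_\cJ\int_\cJ\big|\av{MM^-U(\tau)U(\tau')S(\tau)S(\tau')}\big|\,d\tau\,d\tau' .
\]

By \eqref{osc} and the local factors computed in Lemma \ref{model}(iii), we have $\E[\Phi|F_{i\tau_0}|^2]\sim R\,\E[\Phi\Psi_{\tau_0}]$. Hence
\begin{equation}\label{first}
\av{MM^+}\ll\E[\Phi\Psi_{\tau_0}]\ll\cN/R .
\end{equation}

To bound $\Sigma$ we use Proposition \ref{cov}. Here $a=1+|\tau-\tau'|\cL$, since $\delta H\cL\ge R+1$. Together with the inequality $2|xy|\le x^2+y^2$, this gives
\begin{equation}\label{second}
\Sigma\ll\frac{R\log R}{\cL^2}\,\sup_{\tau\in\cJ}\E\big[MM^-U(\tau)^2|F_{i\tau}|^4\big].
\end{equation}

We claim that for $\tau\in\cJ$,
\begin{equation}\label{ratio}
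\frac{|F_{i\tau}|^2}{\Psi_{\tau_0}}=e^{2r+2\sigma W_r(\tau)}\,\Xi,\qquad\|\Xi\|_{q,B}\ll_{q,B}r^{O_{q,B}(1)}.
\end{equation}
The primes $p\le y^-$ contribute $\Psi_\tau/\Psi_{\tau_0}$. This is tame by Lemma \ref{model}(ii), because $|\tau-\tau_0|\le1/\log y^-$. The primes $p>y^+$ contribute a factor with norms $r^{O(1)}$, by the same lemma. The primes in between contribute $e^{2r+2\sigma W_r(\tau)}$ times
\[
\exp\bigg(\sum_{y^-<p\le y^+}\frac{\X(p)^2\cos(2\tau\log p)}p+o(1)\bigg)\ll\exp\bigg(\sum_{p\le X,\ \X(p)=0}\frac1p\bigg),
\]
where we used \eqref{osc}. The last expression is tame, since under a tilt $\X(p)$ vanishes with probability $O(1/p)$. This proves \eqref{ratio}.

Now $MM^-\Psi_{\tau_0}/\Phi$ is tame, and $\E_\tau Q_i(\tau)^8\ll1$ by Lemma \ref{clt}. So \eqref{ratio}, H\"older's inequality, and Lemmas \ref{clt} and \ref{cutoff} give
\begin{align*}
\E\big[MM^-U(\tau)^2|F_{i\tau}|^4\big]
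&\ll\cN e^{2r}r^{O(1)}\Big(\E_\tau\big[g_r(W_r(\tau))^4e^{4\sigma W_r(\tau)}\big]\Big)^{1/2}\\
&\ll\cN R^2r^{O(1)}e^{-2\sigma}.
\end{align*}
By \eqref{first} and \eqref{second}, the right side of \eqref{cs} is therefore $\ll(R/\cL)\cN r^{O(1)}e^{-\sigma}$. Summing over $\cJ$, we obtain
\[
\int_\cI|\av{GU_i(\tau)S(\tau)}|\,d\tau\ll r_i^{O(1)}e^{-\sqrt{r_i/2}}\,H\cN .
\]
We choose $r_i$ so large, in terms of $N$ and $r_1,\dots,r_{i-1}$, that this integral is at most $H\cN/N^2$ for all large $X$.

\smallskip
By \eqref{partition} and \eqref{last}, we conclude that
\[
\limsup_{X\to\infty}\frac1{H\cN}\int_\cI|\av{GS(\tau)}|\,d\tau\ll\frac1N+0.99^{N/4}.
\]
Since $N$ is arbitrary, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $\delta$ and $\eta$. Let $S_0=S_{V_{m,\eta}}(0^m)$ if $m\ge1$, and $S_0=1$ if $m=0$. Let $\theta_1>0$ be small in terms of $\eta$ and $k$. Choose a real $V^*\in C_c^\infty(0,\theta_1)$ with $\int V^*=\int V_{2,\eta}=2-8\eta$, and put
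\[
Q_t=\prod_{j=1}^kS_{V^*}(t_j).
\]
This polynomial is $k\theta_1$-short.

In the product $S_0\prod_jS_{V_{2,\eta}}(t_j)$, replace $V_{2,\eta}$ by $V^*$ one factor at a time. The $j$th step changes the product by $G\,S_V(t_j)$, where $V=V_{2,\eta}-V^*$ has integral zero and $G$ does not depend on $t_j$. By \eqref{Sdom}, $G\prec F_0^m\prod_{l\ne j}|F_{it_l}|^2$. Propositions \ref{shorten} and \ref{lln} therefore give
\begin{equation}\label{replaced}
\int_{\cT_\delta}|\cM(t)-\av{S_0Q_t}|\,dt\ll(\eta^{1/2}+o(1))H^k\cN,
\end{equation}
with a constant independent of $\eta$.

It remains to evaluate $\av{S_0Q_t}$ for $t\in\cT_\delta$. Put
\[
\mathfrak S=\frac{(1-4\eta)^k\,\cP(t)}{c_m\cL^{m(m+1)/2}} .
\]
Let $A=\{z_1/\cL,\dots,z_m/\cL\}$ with $|\re z_i|\le9$, and let $K=2+\sum|z_i|$. We claim that
\begin{equation}\label{EQ}
E(A;Q_t)=\mathfrak S\Big(1+O\Big(\frac{K^{O(1)}}{H\cL}\Big)\Big).
\end{equation}
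Let $A'=A\cup\{\pm it_j+w_j/\cL:1\le j\le k\}$. Then
\[
E(A;Q_t)=\frac1{(2\pi i)^k}\int_{(10)}\!\cdots\!\int_{(10)}\frac{Z(A')}{Z(A)}\,E(A')\prod_j\hat V^*(w_j)\,dw_j .
\]
This is Mellin inversion on lines far to the right, and no poles are crossed in moving them to $\re w_j=10$.

Let $K'=K+\sum|w_j|$. We make three replacements in the integrand, each with relative error $O(K'^2/(H\cL))$. We replace $E(A')$ by $E(A_t)$, and $\zeta(1+2w_j/\cL)$ by $\cL/(2w_j)$. Every other factor of $Z(A')/Z(A)$ has the form $\zeta(1+ix+w/\cL)$, with $|x|\asymp H$, $\re w\ge1$ and $w\ll K'$, and we replace it by $\zeta(1+ix)$. For this last step we use Taylor expansion if $|w|\le|x|\cL/2$, and the bound $\zeta(1+ix+w/\cL)\ll\cL$ otherwise. Since
\[
\frac1{2\pi i}\int_{(10)}\hat V^*(w)\frac{dw}{2w}=\frac12\int V^*=1-4\eta,
\]
we obtain \eqref{EQ}.

If $m=0$, then $\E Q_t=E(\emptyset;Q_t)$, so $\av{Q_t}\sim\mathfrak S$ by \eqref{orth}.

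Suppose that $1\le m\le4$, and let $Q'=Q_t-\mathfrak S/E(0^m)$. Since $E(A)=E(0^m)+O(K/\cL)$, \eqref{EQ} gives
\begin{equation}\label{EQ2}
E(A;Q')\ll\mathfrak S\,K^{O(1)}/(H\cL).
\end{equation}
Write $S_0$ as an integral over $\re z=\cL/8$ and apply Lemma \ref{twist}. The function $V_{m,\eta}$ is supported in $[\eta,2-\eta]$, because $m\le4$. So the error is a negative power of $X$ if $\theta_1$ is small. After moving the contour, we have
\[
\av{S_0Q'}=\frac1{2\pi i}\int_{(5)}\hat V_{m,\eta}(z)\,\cR_1\big(\{z/\cL,\dots,z/\cL\};Q'\big)\,dz+o(1).
\]
By the maximum principle, we may bound $\cR_1$ by its values on the torus $|z_j-z|=j$, $1\le j\le m$. There $1\le\re z_j\le9$ and $|z_i-z_j|\ge1$ for $i\ne j$. Hence $X^{-\alpha_J}\gamma_JZ(A^J)\ll K^{O(1)}\cL^{m(m+1)/2}$ for $|J|\le1$. Applying \eqref{EQ2} to each $A^J$, we get $\av{S_0Q'}=o(\cN)$.

By Proposition \ref{shorten} with $k=0$, and the known cases of \eqref{central},
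\[
\av{S_0}=c_mE(0^m)\cL^{m(m+1)/2}\big(1+O(\eta^{1/2})+o(1)\big).
\]
So for every $0\le m\le4$,
\[
\av{S_0Q_t}=\cP(t)\big(1+O(\eta^{1/2})+o(1)\big)\qquad(t\in\cT_\delta).
\]

We insert this into \eqref{replaced}, let $X\to\infty$, and then let $\eta\to0$. By \eqref{size}, this shows that for each fixed $\delta$,
\[
\int_{\cT_\delta}\left|\frac{\cM(t)}{\cP(t)}-1\right|dt=o(H^k).
\]
The complement of $\cT_\delta$ in $[0,H]^k$ has measure $O(\delta H^k)$. On it, $\cM(t)\ll\cP(t)$ by \eqref{upper} and \eqref{size}. Both constants are independent of $\delta$. Letting $\delta\to0$ proves the theorem. \qed

\section{Proof of the corollaries}

We first identify the leading term of the conjecture.

\begin{lemma}\label{recipe}
For $t\in\cT_\delta$, we have $\cR(A_t)=\cP(t)\big(1+O(1/(H\cL))\big)$.
\end{lemma}

\begin{proof}
Since $\cR$ is holomorphic, $\cR(A_t)$ is the mean value of $\cR(A)$ over
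\[
A=\{z_1/\cL,\dots,z_m/\cL\}\cup\{\pm it_j+w_j/\cL\},\qquad|z_l|=l,\quad|w_j|=1 .
\]
On this torus, $X^{-\alpha_J}$, $\gamma_J$ and $E(A^J)$ are bounded. Suppose that $J$ contains exactly one member of some pair. Then a factor $\zeta(1\pm2w_j/\cL)\asymp\cL$ is replaced by $\zeta(1\pm2it_j)\ll1/H$, so this term is $O(\cN/(H\cL))$.

For every other $J$, the multiset $A^J$ is within $O(1/\cL)$ of $A_t$, and $\gamma_J=1+O(1/\cL)$. Up to $O(\cN/(H\cL))$, these terms add up to
\[
\frac{\cP(t)}{c_m}\prod_{j=1}^k\frac{1-e^{-2w_j}}{2w_j}
\sum_{\epsilon\in\{\pm1\}^m}\frac{\exp\big(\frac12\sum_l(\epsilon_l-1)z_l\big)}{\prod_{l\le l'}(\epsilon_lz_l+\epsilon_{l'}z_{l'})}.
\]
The last sum is an entire function whose value at the origin is the symplectic moment constant $c_m$; see \cite{CFKRS,KeSn}. Taking the mean value proves the lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{main} and Markov's inequality, $\cM(t)\sim\cP(t)$ uniformly outside a set of measure $o(H^k)$. By Lemma \ref{recipe}, $\cR(A_t)\sim\cP(t)$ uniformly on $\cT_\delta$ if $\delta=\delta(X)$ tends to zero slowly enough. The complement of this set also has measure $o(H^k)$.
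\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The left side is the integral of $\cM(t)$ over the box $HI_1\times\dots\times HI_k$. This box has measure $\asymp H^k$ and lies in $\cT_\delta$ for a fixed $\delta$, so $\cP(t)\asymp\cN$ on it. The first claim follows from Theorem \ref{main} and Lemma \ref{recipe}. If $H\to0$, then $E(A_t)\to E(0^{m+2k})$, and each factor $|\zeta(1+ix)|$ in $\cP(t)$ is asymptotic to $1/|x|$. Substituting $t_j=Hx_j$ gives the second claim.
\end{proof}

\begin{thebibliography}{CFKRS}

\bibitem[Ber]{Ber} N. Berestycki, \emph{An elementary approach to Gaussian multiplicative chaos}, Electron. Commun. Probab. 22 (2017), no. 27.

\bibitem[BDPW]{BDPW} J. Bergstr\"om, A. Diaconu, D. Petersen, C. Westerland, \emph{Hyperelliptic curves, the scanning map, and moments of families of quadratic $L$-functions}, arXiv:2302.07664.

\bibitem[Cec]{Cec} M. \v Cech, \emph{Moments of real Dirichlet $L$-functions and multiple Dirichlet series}, arXiv preprint (2024).

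\bibitem[CFKRS]{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein, N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. Lond. Math. Soc. 91 (2005), 33--104.

\bibitem[CoRo]{CoRo} J. B. Conrey, B. Rodgers, \emph{Averages of quadratic twists of long Dirichlet polynomials}, arXiv:2208.01783.

\bibitem[FyKe]{FyKe} Y. V. Fyodorov, J. P. Keating, \emph{Freezing transitions and extreme values: random matrix theory, $\zeta(1/2+it)$ and disordered landscapes}, Philos. Trans. Roy. Soc. A 372 (2014), 20120503.

\bibitem[GaZh]{GaZh} P. Gao, L. Zhao, \emph{Shifted moments of quadratic Dirichlet $L$-functions}, arXiv:2406.18024.

\bibitem[GoWo]{GoWo} O. Gorodetsky, M. D. Wong, \emph{On the limiting distribution of sums of random multiplicative functions}, arXiv:2508.12956.

\bibitem[Har1]{Har1} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

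\bibitem[Har2]{Har2} A. J. Harper, \emph{Moments of random multiplicative functions, I: Low moments, better than squareroot cancellation, and critical multiplicative chaos}, Forum Math. Pi 8 (2020), e1.

\bibitem[HSX]{HSX} A. J. Harper, K. Soundararajan, M. W. Xu, \emph{Distribution of random multiplicative functions in short intervals, with proper normalization}, arXiv:2606.29040.

\bibitem[Jut]{Jut} M. Jutila, \emph{On the mean value of $L(\frac12,\chi)$ for real characters}, Analysis 1 (1981), 149--161.

\bibitem[KeSn]{KeSn} J. P. Keating, N. C. Snaith, \emph{Random matrix theory and $L$-functions at $s=1/2$}, Comm. Math. Phys. 214 (2000), 91--110.

\bibitem[MRT]{MRT} K. Matom\"aki, M. Radziwi\l\l, T. Tao, \emph{Correlations of the von Mangoldt and higher divisor functions II: divisor correlations in short ranges}, Math. Ann. 374 (2019), 793--840.

\bibitem[MPPR]{MPPR} J. Miller, P. Patzt, D. Petersen, O. Randal-Williams, \emph{Uniform twisted homological stability}, arXiv:2402.00354.

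\bibitem[Mun]{Mun} M. Munsch, \emph{Shifted moments of $L$-functions and moments of theta functions}, Mathematika 63 (2017), 196--212.

\bibitem[MuTo]{MuTo} M. Munsch, Y. Toma, \emph{Bounds for moments of quadratic character sums and theta functions}, arXiv preprint (2024).

\bibitem[RaSo]{RaSo} M. Radziwi\l\l, K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. 202 (2015), 1029--1068.

\bibitem[SaWe]{SaWe} E. Saksman, C. Webb, \emph{The Riemann zeta function and Gaussian multiplicative chaos: statistics on the critical line}, Ann. Probab. 48 (2020), 2680--2754.

\bibitem[She]{She} Q. Shen, \emph{The fourth moment of quadratic Dirichlet $L$-functions}, Math. Z. 298 (2021), 713--745.

\bibitem[ShSt]{ShSt} Q. Shen, J. Stucky, \emph{The fourth moment of quadratic Dirichlet $L$-functions II}, arXiv:2402.01497.

\bibitem[Sou1]{Sou1} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=1/2$}, Ann. of Math. (2) 152 (2000), 447--488.

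\bibitem[Sou2]{Sou2} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. (2) 170 (2009), 981--993.

\bibitem[SoYo]{SoYo} K. Soundararajan, M. P. Young, \emph{The second moment of quadratic twists of modular $L$-functions}, J. Eur. Math. Soc. 12 (2010), 1097--1116.

\end{thebibliography}
\end{document}
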